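\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{fact}[prop]{Fact}
\numberwithin{equation}{section}

\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Quat}{\operatorname{Quat}}
\newcommand{\Up}{\operatorname{Up}}
\newcommand{\Lo}{\operatorname{Lo}}
\newcommand{\Bru}{\operatorname{Bru}}
\newcommand{\Pos}{\operatorname{Pos}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
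\newcommand{\Ss}{\mathbb{S}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title{A short proof for the homotopy type of \\
spaces of locally convex curves in $\Ss^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alves, Goulart and Saldanha determined the homotopy type of the space of
locally convex curves in $\Ss^3$ whose initial and final Frenet frames
differ by a central element of $\Spin_4$.
It is the wedge of $\Omega(\Ss^3\times\Ss^3)$ with an explicit infinite
family of spheres.
Their proof rests on the stratification of the space of curves by
itineraries and on an infinite CW complex dual to it.
We give a short proof which uses neither.

We let the endpoint of the curve move in the semigroup of totally
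nonnegative unitriangular matrices.
Cutting each curve where it last enters this semigroup expresses the space
of curves in terms of spaces of the same kind, one for each of the $23$
boundary cells.
All but three cells can be discarded, and two long exact sequences count
the spheres.
\end{abstract}

\section{Introduction}
\label{section:intro}

A curve $\gamma:[0,1]\to\Ss^n$ is \emph{locally convex}, or
\emph{nondegenerate}, if
\[ \det(\gamma(t),\gamma'(t),\ldots,\gamma^{(n)}(t))>0 \]
for all $t$.
Gram--Schmidt turns this basis into the \emph{Frenet frame}, an element of
$\SO_{n+1}$.
Write $\cL_n(I;\pm I)$ for the space of locally convex curves whose Frenet
frame is $I$ at $t=0$ and $\pm I$ at $t=1$.
Write $\cL_n(\per)$ for the space of $1$-periodic locally convex curves.
For $n=2$ the connected components were found by Little \cite{Little} and
their homotopy types by Saldanha \cite{Saldanha}.

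\begin{fact}
The space $\cL_2(I;I)$ is homotopy equivalent to the disjoint union of a
point, $\Omega\Ss^3\vee\Ss^2\vee\Ss^6\vee\cdots$ and
$\Omega\Ss^3\vee\Ss^4\vee\Ss^8\vee\cdots$.
\end{fact}

The case $n=3$ is the main theorem of Alves, Goulart and Saldanha
\cite{AGS}. To state it, put
\[ W_k=\Omega(\Ss^3\times\Ss^3)\vee\Ss^k\vee\Ss^{k+4}\vee\Ss^{k+4}
\vee\Ss^{k+8}\vee\Ss^{k+8}\vee\Ss^{k+8}\vee\cdots, \]
with $j+1$ copies of $\Ss^{k+4j}$ for each $j\ge0$.
In $W_0$ the summand $\Ss^0$ adds an isolated point.

\begin{theo}
\label{theo:main}
The space $\cL_3(\per)$ is homeomorphic to $\cL_3(I;I)\times\SO_4$.
There are homotopy equivalences
\[ \cL_3(I;I)\simeq W_2\sqcup W_4,\qquad
\cL_3(I;-I)\simeq W_2\sqcup W_0. \]
In particular the first space has two components, and the second has three,
one of them contractible.
\end{theo}

The purpose of this paper is a short proof of Theorem~\ref{theo:main}.
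Apart from textbook topology, it uses only three classical facts, on the
Bruhat decomposition, total positivity and Hilbert manifolds.

Section~\ref{section:context} gives a more precise statement and discusses
earlier work, and Section~\ref{section:review} states the three facts.
Section~\ref{section:paths} sets up a convenient space of paths, and
Section~\ref{section:loops} disposes of noncentral endpoints.
The recursion behind the proof is established in Section~\ref{section:cells}
and reduced to three terms in Section~\ref{section:cancel}.
We solve it in homology in Section~\ref{section:sequences} and represent the
resulting classes by spheres in Section~\ref{section:spheres}.
Section~\ref{section:proof} concludes.

\section{Context and statements}
\label{section:context}

Let $K=\Spin_4\cong\Ss^3\times\Ss^3$, with covering map $\Pi:K\to\SO_4$.
We mostly keep the notation of \cite{AGS,GS0}.
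Let $E_{jk}$ be the matrix units, and for $j=1,2,3$ set
\begin{gather*}
\fa_j=E_{j+1,j}-E_{j,j+1},\qquad \alpha_j(\theta)=\exp(\theta\fa_j)\in K,\\
\acute a_j=\alpha_j(\pi/2),\qquad \grave a_j=\alpha_j(-\pi/2),\qquad
\hat a_j=\alpha_j(\pi).
\end{gather*}
Thus $\alpha_j(2\pi)=-1$ and $\alpha_j(4\pi)=1$.
We write $a,b,c$ for $a_1,a_2,a_3$.
The preimage of the diagonal matrices is a group $\Quat_4\subset K$.
Its center is
\[ Z=\Pi^{-1}[\{\pm I\}]=\{\pm1,\pm\zeta\},\qquad
\zeta=\hat a\hat c,\qquad \zeta^2=1. \]

Lifting Frenet frames identifies locally convex curves with curves
$\Gamma:[0,1]\to K$ such that $\Gamma^{-1}\Gamma'=\sum_j\kappa_j\fa_j$ with
all $\kappa_j>0$.
Let $\cL_3(1;z)$ be the space of those going from $1$ to $z$.
As in \cite{AGS}, spaces of locally convex curves carry the $H^r$ topology on
$\Gamma$, for a fixed large $r$ (any $r\ge2$ will do).

\begin{theo}
\label{theo:spin}
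There are homotopy equivalences
\[ \cL_3(1;1)\simeq W_4,\quad \cL_3(1;-1)\simeq W_2,\quad
\cL_3(1;-\zeta)\simeq W_0,\quad \cL_3(1;\zeta)\simeq W_2. \]
For $q\in\Quat_4\sm Z$ we have $\cL_3(1;q)\simeq\Omega(\Ss^3\times\Ss^3)$.
\end{theo}

The first assertion is Theorem~2 of \cite{AGS}; lower bounds for the
cohomology had been found in \cite{AS}.
The second is due to Goulart and Saldanha \cite{GScw}.
The known proof stratifies the space of curves by the sequence of Bruhat
cells that a curve crosses \cite{GS1}.
It then builds a dual CW complex and shows that a large open set of curves is
equivalent to the loop space \cite{GScw}.
Finally it shows that the complement is a union of contractible submanifolds
\cite{AGS}.

Here we stratify only the set of endpoints.
Let $P$ be the semigroup of totally nonnegative lower unitriangular matrices,
viewed inside $K$, and let $q\in Z$.
Up to homotopy, the curves ending in $qP$ form one of the four spaces we want.
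Going back in time, a curve ending in $qP$ leaves it through the boundary,
unless it belongs to one contractible family.
The boundary is a copy of $\RR^5$ divided into $23$ cells, and over each cell
we again find a space $\cL_3(1;q')$.
This recursion, and the two exact sequences which solve it, appear to be new.

Several ingredients are adapted from earlier work, although we prove all of
them.
Lemmas~\ref{lemma:back} and~\ref{lemma:compare} are forms of the chopping
lemma of Saldanha and Shapiro \cite{SS}; for independence of the smoothness
class see \cite{GS1}.
Adding loops goes back to \cite{Little} and is developed in
\cite{SS,Saldanha}.
The device of growing arcs at both ends, in Proposition~\ref{prop:flexible},
comes from \cite[Proposition~8.3]{SS}, where the final frame is the
alternating diagonal matrix.
Total positivity is applied to these curves in \cite{GS0}, and
Proposition~\ref{prop:exit} is related to the continuity of the singular set
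in \cite{GS1}.
The role of parity alternating permutations, the idea of cancelling strata in
pairs, and simple connectivity are due to \cite{GScw}.
Spheres are obtained by capping off normal discs also in \cite{Saldanha,AGS}.

\section{Review of previous results}
\label{section:review}

The group $S_4$ acts on the left and is generated by $a=(12)$, $b=(23)$ and
$c=(34)$.
The length of $\sigma$ is $\inv(\sigma)$, and the longest element is
$\eta=abacba=abcaba$.
Putting acute or grave accents on the letters of a reduced word for $\sigma$
defines $\acute\sigma,\grave\sigma\in K$, independently of the word.
We have $\Pi(\acute\sigma)e_j=\pm e_{\sigma(j)}$ and
$\grave\eta=\acute\eta^{-1}$.

If $|i-j|=1$ then $\hat a_i$ anticommutes with $\fa_j$, so
$\acute a_j\hat a_i\acute a_j=\hat a_i$.
Also, $\Pi(\acute\eta)$ has columns $e_4,-e_3,e_2,-e_1$.
These two remarks give
\begin{equation}
\label{eq:identities}
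(\acute a\acute b\acute a)^2=-1,\qquad
\acute c\acute b\acute a\,\acute a\acute b\acute c=\zeta,\qquad
\acute\eta^2=-\zeta,\qquad
\acute\eta\,\fa_j\,\grave\eta=\fa_{4-j}.
\end{equation}
The \emph{parity alternating} permutations are those which preserve the
partition $\{\{1,3\},\{2,4\}\}$. They form the subgroup
\[ S_{\PA}=\{e,\ ac,\ aba,\ abc,\ bcb,\ cba,\ bacb,\ \eta\}. \]
For $J=\diag(1,-1,1,-1)$ we have $J\fa_jJ=-\fa_j$, hence
$\Pi(\grave\rho)=J\,\Pi(\acute\rho)\,J$. Therefore
\begin{equation}
\label{eq:PA}
\acute\rho^{-1}\grave\rho\in Z\quad\iff\quad\rho\in S_{\PA}.
\end{equation}

Let $G\supset K$ be the universal cover of $\SL_4(\RR)$.
Let $B$ be the group of upper triangular matrices in $\SL_4(\RR)$ with
positive diagonal, and let $\Up$ and $\Lo$ be the upper and lower
unitriangular groups.
All three lift to $G$.
Gram--Schmidt gives $K=G/B$, and hence an action $g\cdot z$ of $G$ on $K$
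which extends left multiplication.
Modulo upper triangular matrices we have $\fa_j\equiv E_{j+1,j}$, and $B$
multiplies this class by a positive number.
So $G$ preserves each of the three left invariant fields of rays
$\RR_{>0}\fa_j$ on $K$.

Let $\Up_\sigma\subset\Up$ be the subgroup whose entry $(j,k)$, $j<k$,
vanishes unless $\sigma^{-1}(j)>\sigma^{-1}(k)$.

\begin{fact}[Bruhat decomposition; see \cite{GS0}]
\label{fact:bruhat}
The $B$-orbits in $K$ are the pairwise disjoint cells
$\Bru_{q\acute\sigma}=B\cdot q\acute\sigma$, for $q\in\Quat_4$ and
$\sigma\in S_4$.
For a reduced word $\sigma=a_{i_1}\cdots a_{i_\ell}$, the maps
\[ \Up_\sigma\ni u\mapsto u\cdot q\acute\sigma,\qquad
(0,\pi)^\ell\ni\theta\mapsto
q\,\alpha_{i_1}(\theta_1)\cdots\alpha_{i_\ell}(\theta_\ell) \]
are diffeomorphisms onto $\Bru_{q\acute\sigma}$.
The map $(g,u)\mapsto g\acute\sigma u$ is a diffeomorphism from
$B\times\Up_{\sigma^{-1}}$ to $B\acute\sigma B$.
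\end{fact}

The map $L\mapsto L\cdot1$ is an open embedding of $\Lo$ in $K$, and we use
it to regard subsets of $\Lo$ as subsets of $K$.
Let $\lambda_j(t)=I+tE_{j+1,j}$.

\begin{fact}[Total positivity; see \cite{Lusztig,BFZ,GS0}]
\label{fact:pos}
For a reduced word $\sigma=a_{i_1}\cdots a_{i_\ell}$, the map
$t\mapsto\lambda_{i_1}(t_1)\cdots\lambda_{i_\ell}(t_\ell)$ is a smooth
embedding of $(0,\infty)^\ell$.
Its image $\Pos_\sigma$ depends only on $\sigma$ and lies in
$\Bru_{\acute\sigma}$.
The closure of $\Pos_\sigma$ in $\Lo$ is the union of the $\Pos_\rho$ with
$\rho\le\sigma$ in the Bruhat order.

The union $P$ of all these cells is the semigroup of matrices in $\Lo$ with
no negative minor.
Its interior is $\Pos_\eta$, the set where every minor not identically zero
on $\Lo$ is positive, and $P\Pos_\eta\subset\Pos_\eta$.
\end{fact}

We use the following standard consequence.
If $L$ is absolutely continuous, $t_0<t_1$, and
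$L^{-1}L'=\sum_j\beta_jE_{j+1,j}$ with all $\beta_j>0$ almost everywhere, then
\begin{equation}
\label{eq:monotone}
L(t_0)^{-1}L(t_1)\in\Pos_\eta.
\end{equation}
Indeed, the $E_{j+1,j}$ act on exterior powers by nonnegative matrices.
So each minor is a series of nonnegative iterated integrals, and these all
vanish only if the minor vanishes on $\Lo$.

\begin{fact}[\cite{Palais,BK,Henderson}]
\label{fact:hilbert}
Separable infinite dimensional Hilbert manifolds have the homotopy type of CW
complexes. Two of them which are homotopy equivalent are homeomorphic.
\end{fact}

\section{Nonnegative paths}
\label{section:paths}

A \emph{path} is an absolutely continuous map $\Gamma:[0,1]\to K$.
It is determined by its endpoint $\Gamma(1)$ and by
$\kappa=\Gamma^{-1}\Gamma'$, and we give the set of paths the topology of
$K\times L^1([0,1];\so_4)$.
A path is \emph{nonnegative} if $\kappa=\sum_j\kappa_j\fa_j$ with all
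$\kappa_j\ge0$.
It is \emph{positive} if moreover all $\kappa_j>0$ almost everywhere.
The action of $G$ preserves both properties.

We write $\Gamma_0*\Gamma_1$ for $\Gamma_0$ followed by the left translate of
$\Gamma_1$ which starts at $\Gamma_0(1)$.
We write $\alpha_j^\theta$ for the path $t\mapsto\alpha_j(t\theta)$.
Piecewise linear reparametrizations do not affect homotopy classes and will
not be mentioned.

Let $O=\Bru_{\acute\eta}$, an open cell. For $X\subset K$ define
\[ \cA(X)=\{\text{paths from $O$ to $X$}\},\qquad
\cF(X)=\{\text{nonnegative paths from $O$ to $X$}\}. \]
We call $(\cA(X),\cF(X))$ the \emph{pair over $X$}.
An \emph{equivalence} of pairs is a weak homotopy equivalence on both terms.
The set $X$ is \emph{flexible} if $\cF(X)\subset\cA(X)$ is a weak equivalence.
Three properties will be used constantly.

\begin{itemize}
\item[(F1)]
\emph{The set $\cA(K)$ is open in $K\times L^1$.}
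So the endpoints of a compact family can be moved slightly while $\kappa$ is
kept fixed.
In particular, if $X$ is a manifold with collared boundary, the inclusion of
its interior induces an equivalence of pairs.
Likewise, adding $\epsilon$ to each $\kappa_j$ shows that the positive paths
form a weakly equivalent subspace of $\cF(X)$.

\item[(F2)]
\emph{The group $B$ acts on the pair over $K$}, since it preserves $O$.
By Fact~\ref{fact:bruhat}, if $X\subset\Bru_z$ then the pair over $X$ is the
product of $X$ with the pair over $z$.

\item[(F3)]
\emph{The endpoint map $\cA(K)\to K$ is a fibre bundle}, trivialized locally
by $\Gamma(t)\mapsto\Gamma(t)\exp(tN)$ for small $N\in\so_4$.
As $O$ is contractible, the fibre is homotopy equivalent to $\Omega K$, which
is connected and simply connected.
Each $\cF(z)$ is nonempty, because the circles $\alpha_j([0,4\pi])$ generate
$K$.
\end{itemize}

We measure the failure of flexibility by homology.
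For $Y\subset X\subset K$ put
\[ T_k(X,Y)=H_{k+1}\Bigl(C_*\cA(X)\big/\bigl(C_*\cF(X)+C_*\cA(Y)\bigr)\Bigr), \]
where $C_*$ denotes singular chains.
Put $T_k(X)=T_k(X,\varnothing)=H_{k+1}(\cA(X),\cF(X))$.
These groups have the usual long exact sequences of pairs and triples.

\begin{lemma}
\label{lemma:back}
Let $i\in\{1,2,3\}$.
\begin{enumerate}
\item
For $z\in K$ and $0<\theta_0\le\pi/2$, let
$A=\{z\alpha_i(-\theta);\ 0\le\theta\le\theta_0\}$.
Then $\cF(z)\subset\cF(A)$ is a homotopy equivalence.
\item
Suppose that $zE_{i,i+1}z^{-1}$ is strictly upper triangular for all
$z\in X\subset K$.
Then $\Gamma\mapsto\Gamma*\alpha_i^{\pi/2}$ is an equivalence from the pair
over $X\grave a_i$ to the pair over $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cX$ be the space of triples $(z,\theta,\Gamma)$ with $z\in X$,
$\theta\in[0,\pi/2]$ and $\Gamma\in\cF(z\alpha_i(-\theta))$.
Appending $\alpha_i^{s\theta}$, for $0\le s\le1$, shows that
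$(z,\theta,\Gamma)\mapsto\Gamma*\alpha_i^\theta$ is a homotopy equivalence
$\cX\to\cF(X)$, inverse to the inclusion of the slice $\theta=0$.
This step needs no hypothesis on $X$, and it also proves item~1.

By (F1), the part $\theta>0$ is weakly equivalent to $\cX$.
On this part a $2\times2$ computation gives
\[ z\alpha_i(-\theta)=
\bigl(I-\cot\theta\;zE_{i,i+1}z^{-1}\bigr)\cdot(z\grave a_i). \]
The matrix in parentheses belongs to $\Up$.
Its action identifies the part $\theta>0$ with
$(0,\pi/2]\times\cF(X\grave a_i)$.
So the inclusion of the slice $\theta=\pi/2$ is a weak equivalence too.
The same argument applies to $\cA$.
\end{proof}

\begin{coro}
\label{coro:chop}
Let $q\in\Quat_4$ and $\eta=\sigma\rho$.
The pair over $q\acute\sigma$ is equivalent to the pair over
$q\acute\sigma\grave\rho=q\acute\eta\,\acute\rho^{-1}\grave\rho$.
In particular, the pair over $q$ is equivalent to the pair over
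$q\grave\eta=-\zeta q\acute\eta$.
\end{coro}

\begin{proof}
Apply item~2 to a single point, once for each letter of a reduced word for
$\rho$.
The hypothesis holds because each letter increases the length.
\end{proof}

We now compare this model with smooth curves.
Let $\cL_3^{\per}(z)\subset\cL_3(1;z)$ consist of the curves for which
$\kappa$ extends to a $1$-periodic function of class $H^{r-1}$.

\begin{lemma}
\label{lemma:compare}
The inclusion $\cL_3^{\per}(z)\subset\cL_3(1;z)$ is a weak equivalence of
Hilbert manifolds.
For $q\in\Quat_4$, the space $\cL_3(1;q)$ is weakly equivalent to $\cF(q)$.
\end{lemma}

\begin{proof}
We first show that small errors in the endpoint can be corrected.
Let $\Gamma$ be a positive path starting at $1$, and write $p(\kappa)$ for its
endpoint.
For $\phi\in C_c^\infty((0,1);\RR^3)$ put
$\kappa^\phi=\sum_j e^{\phi_j}\kappa_j\fa_j$.
The derivative of $\phi\mapsto p(\kappa^\phi)p(\kappa)^{-1}$ at $0$ is
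\[ \phi\mapsto\int_0^1\sum_j\phi_j\kappa_j\,\Gamma\fa_j\Gamma^{-1}\,dt. \]
If $N\in\so_4$ is orthogonal to its image, then $Y=\Gamma^{-1}N\Gamma$
satisfies $Y_{21}=Y_{32}=Y_{43}=0$.
The equation $Y'=[Y,\kappa]$ gives
\[ Y'_{21}=\kappa_2Y_{31},\qquad Y'_{43}=-\kappa_2Y_{42},\qquad
Y'_{31}=\kappa_3Y_{41}, \]
so $N=0$.
Thus the derivative is onto, and both spaces of smooth curves are Hilbert
manifolds.

For a compact set of $\kappa$'s, one finite dimensional space of $\phi$'s
suffices for surjectivity.
Apply the inverse function theorem on the orthogonal complement of the kernel
in that space.
For $\kappa$ near the compact set and $z$ near $p(\kappa)$, this gives a
continuous $\phi(\kappa,z)$ with $p(\kappa^{\phi(\kappa,z)})=z$, which
vanishes when $z=p(\kappa)$.

Let $\cL^+(z)$ be the space of positive paths from $1$ to $z$, with the $L^1$
topology.
Mollify $\kappa$ by
\[ \kappa_\epsilon(t)=\int_0^1\chi(s)\,\kappa((1-\epsilon)t+\epsilon s)\,ds, \]
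where $\chi\ge0$ is a bump function of integral $1$ supported in $(0,1)$, and
then correct the endpoint.
For small $\epsilon$ this deforms any compact family in $\cL^+(z)$ into
$\cL_3(1;z)$.
It is also a continuous deformation, in the $H^r$ topology, of any compact
subfamily of $\cL_3(1;z)$.
So $\cL_3(1;z)\to\cL^+(z)$ is a weak equivalence.
Periodic convolution proves the same for $\cL_3^{\per}(z)\to\cL^+(z)$.

Finally, let $\fl=E_{21}+E_{32}+E_{43}$ and $\xi(s)=\exp(s\fl)\cdot1$.
This is a positive path, and $\xi(s)\in O$ for $s>0$ by \eqref{eq:monotone}.
Let $\cX$ be the space of pairs $(s,\Gamma)$, where $s\in[0,1]$ and $\Gamma$
is a positive path from $\xi(s)$ to $q$.
Prepending arcs of $\xi$ retracts $\cX$ by deformation onto $\cL^+(q)$.
Endpoint correction lets us increase $s$ slightly in compact families, so the
part $s>0$ is weakly equivalent to $\cX$.

The group $\Up$ fixes $q$ and acts simply transitively on $O$.
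Hence the part $s>0$ is $(0,1]\times\cX'$, where $\cX'$ is the space of
positive paths from $\acute\eta$ to $q$.
For the same reason, the positive paths in $\cF(q)$ form $O\times\cX'$.
Now apply (F1).
\end{proof}

\section{Noncentral endpoints}
\label{section:loops}

\begin{prop}
\label{prop:flexible}
Every point $q\in\Quat_4\sm Z$ is flexible.
\end{prop}

\begin{proof}
By the action of $\Up$ and a left translation, the pair over $q$ is
$O\times(\cA_y,\cF_y)$.
Here $y=\grave\eta q$, and $\cA_y$ and $\cF_y$ are the spaces of all paths and
of nonnegative paths from $1$ to $y$.

\emph{Inserting loops.}
A nonnegative loop can be inserted into a path at any time.
Varying that time shows that, up to homotopy, the place of insertion is
irrelevant.
The three loops $\omega_j=\alpha_j^{4\pi}$ are homotopic through nonnegative
loops, namely
\[ t\mapsto\exp\bigl(4\pi t(\cos s\;\fa_j+\sin s\;\fa_{j+1})\bigr),\qquad
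0\le s\le\pi/2. \]
Since $\Pi(q)$ is diagonal and not scalar, $q$ anticommutes with some $\fa_j$.
By \eqref{eq:identities} we then have
$\alpha_{4-j}(\theta)\,y\,\alpha_j(\theta)=y$ for all $\theta$. So
\[ \Gamma\mapsto\alpha_{4-j}^\theta*\Gamma*\alpha_j^\theta,\qquad
0\le\theta\le4\pi, \]
is a homotopy of self-maps of $\cF_y$, and also of $\cA_y$.
On both spaces, therefore, inserting an even number of the loops
$\omega_1,\omega_2,\omega_3$ is homotopic to the identity.

\emph{Making paths nonnegative.}
Fix a reduced word $\eta=a_{i_1}\cdots a_{i_6}$.
For $z$ in the neighborhood $O\grave\eta$ of $1$, use Fact~\ref{fact:bruhat}
to write $z\acute\eta=\alpha_{i_1}(\theta_1)\cdots\alpha_{i_6}(\theta_6)$ with
$\theta\in(0,\pi)^6$. Then
\[ \xi_z=\alpha_{i_1}^{\theta_1}*\cdots*\alpha_{i_6}^{\theta_6}*
\alpha_{i_6}^{7\pi/2}*\cdots*\alpha_{i_1}^{7\pi/2} \]
is a nonnegative path from $1$ to $z$, continuous in $z$.
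The loop $\xi_1$ is obtained from the constant path by six successive
insertions of loops $\omega_i$.

Let $f$ be a compact family in $\cA_y$.
Divide $[0,1]$ into $m$ equal intervals, so short that
$\Gamma(t)^{-1}\Gamma(t')\in O\grave\eta$ for all $t,t'$ in one interval and
all $\Gamma$ in the family.
For $s\in[0,1]$, replace the initial fraction $s$ of each of the $m$ arcs by
the translate of a path $\xi_z$ with the same ends.
This is a homotopy $f_s$ in $\cA_y$, which stays in $\cF_y$ if $f$ lies in
$\cF_y$.
The family $f_0$ is $f$ with $6m$ loops inserted.
The family $f^{[m]}=f_1$ always lies in $\cF_y$.
Thus $f^{[m]}$ is homotopic to $f$ in $\cA_y$, and in $\cF_y$ when $f$ lies
there.

Apply this to maps from a sphere and to homotopies between them.
We find that $\cF_y\subset\cA_y$ induces a bijection on free homotopy classes
of maps from any sphere.
Since $\cA_y$ is connected and simply connected, so is $\cF_y$, and the
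inclusion is a weak equivalence.
\end{proof}

\begin{coro}
\label{coro:cells}
Let $q\in Z$ and $\eta=\sigma\rho$.
If $\sigma\notin S_{\PA}$, then $q\Pos_\sigma$ and each of its points are
flexible.
If $\sigma\in S_{\PA}$, then the pair over $q\Pos_\sigma$ is equivalent to the
pair over $q'\acute\eta$, where $q'=q\,\acute\rho^{-1}\grave\rho\in Z$.
\end{coro}

\begin{proof}
By (F2) and Corollary~\ref{coro:chop}, the pair over the cell, or over any of
its points, is equivalent to the pair over $q'\acute\eta$, where
$q'\in\Quat_4$ is conjugate to $q\,\acute\rho^{-1}\grave\rho$.
By \eqref{eq:PA}, $q'$ is central exactly when $\sigma\in S_{\PA}$.
If it is not, the pair over $q'\acute\eta$ is equivalent to the pair over the
flexible point $-\zeta q'$.
\end{proof}

\section{Cells and positivity}
\label{section:cells}

From now on $q\in Z$; such elements are central in $G$. Put
\[ D=P\sm\Pos_\eta,\qquad
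P_2=\bigcup_{\sigma\in\langle a,b\rangle}\Pos_\sigma,\qquad
D_2=P_2\sm\Pos_{aba}. \]
Thus $P_2$ and $D_2$ are the analogues of $P$ and $D$ in the group
$\Lo_3\subset\Lo$ of matrices supported in the upper left $3\times3$ block.

\begin{lemma}
\label{lemma:flow}
The map $(L,t)\mapsto L\exp(t\fl)$ is a homeomorphism $D\times\RR\to\Lo$ which
takes $D\times[0,\infty)$ onto $P$.
The same holds for $D_2\subset P_2\subset\Lo_3$, with $E_{21}+E_{32}$ in place
of $\fl$.
\end{lemma}

\begin{proof}
Fix $L\in\Lo$.
For $t\ll0$ the matrix $L\exp(t\fl)$ has negative entries.
For $t\gg0$ it lies in $\Pos_\eta$, because its conjugate by
$\diag(1,t,t^2,t^3)^{-1}$ tends to $\exp(\fl)\in\Pos_\eta$.
Since $P\exp(t\fl)\subset\Pos_\eta$ for $t>0$, the flow line meets $D$ exactly
once.
The meeting time is continuous because $P$ is closed and $\Pos_\eta$ is open.
The $3\times3$ case is identical.
\end{proof}

Write $l_{jk}$ for the entries of $L$.
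Projection along the flow, $\pi(L)=L\exp(-l_{43}\fl)$, restricts to a
homeomorphism from $D$ onto $\{l_{43}=0\}\cong\RR^5$.
In particular $D$ and $P$ are contractible.
By (F1) and (F2), the pair over $qP$ is equivalent to the pair over
$q\acute\eta$.
The next statement is the recursion.

\begin{prop}
\label{prop:exit}
If $q\ne1$, the inclusion $\cF(qD)\subset\cF(qP)$ is a weak equivalence.
If $q=1$, it is a weak equivalence onto the complement of one weakly
contractible component.
Hence $T_k(qP,qD)$ is $\ZZ$ for $(k,q)=(0,1)$ and is zero otherwise.
\end{prop}

\begin{proof}
By (F1) we may work with positive paths.
Let $\Gamma(1)\in qP$, and consider the largest interval containing $1$ on
which $\Gamma$ stays in $qP$.
While $\Gamma$ is in the chart $q\Lo$ we write $\Gamma=qL$, and
\eqref{eq:monotone} applies to $L$.
So on this interval $0\le L(t)\le L(1)$ entry by entry.
Thus $\Gamma$ stays in a compact subset of $qP$, and the interval is closed,
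say $[\tau,1]$.
By \eqref{eq:monotone} again, $\Gamma(t)\in q\Pos_\eta$ for $t>\tau$.

Suppose that $\tau>0$. Then $\Gamma(\tau)\in qD$, and for small $\delta>0$
\[ \Gamma([\tau-\delta,1])\subset q\Lo,\qquad
\Gamma(\tau-\delta)\notin qP,\qquad
\Gamma([\tau+\delta,1])\subset q\Pos_\eta, \]
the last condition being void if $\tau=1$.
These conditions persist for nearby paths.
So the set $\{\tau>0\}$ is open, and $\tau$ is continuous on it.
Truncation at time $\tau$ retracts this set by deformation onto the set of
paths ending in $qD$.

If $\tau=0$ then $\Gamma(0)\in O\cap qP$.
This forces $q=1$, and $\Gamma$ lies entirely in $\Pos_\eta$.
Such paths form an open set.
It is parametrized by $L(0)\in\Pos_\eta$ and by three positive integrable
functions $\beta_j$, so it is contractible.

The last assertion follows because $\cA(qD)\subset\cA(qP)$ is a weak
equivalence, by (F3).
\end{proof}

We shall build $\cF(qD)$ by adding pieces of $D$ one at a time.
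Let $V$ be open in $qD$, and let $X$ be a closed subset of $V$ which is a
manifold with collared, possibly empty, boundary.
Let $X^+=X\cup(\partial X\times[0,1))$ be $X$ with an outer collar attached.
A \emph{tube of rank $d$} for $X$ is an open embedding $X^+\times\RR^d\to V$
which is the inclusion on $X\times\{0\}$.
Besides the cells and $P_2$, we need the pieces
\[ H_1=\Pos_{bacb}\cup\Pos_{bcb},\qquad H_2=\Pos_{cba}\cup\Pos_{ac}. \]

\begin{lemma}
\label{lemma:tubes}
The sets $H_1$ and $H_2$ are half-spaces with boundaries $\Pos_{bcb}$ and
$\Pos_{ac}$.
These two sets, and the cells $\Pos_\sigma\subset D$, have tubes in any open
subset of $D$ in which they are closed.
The set $P_2$ has a tube of rank $2$ in $D$.
\end{lemma}

\begin{proof}
Identify $D$ with $\{l_{43}=0\}=\Lo_3\times\RR^2$ through $\pi$.
This fixes $P_2$, and $\Lo_3=P_2^+$ by Lemma~\ref{lemma:flow}, which settles
the case of $P_2$.

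For the other sets we check that they are smooth submanifolds of $\Lo$ to
which the flow is nowhere tangent.
Then $\pi$ embeds them smoothly, and the tubular neighborhood theorem applies.
The normal bundles are trivial because the sets are contractible.

The tangent space to $\Bru_{\acute\sigma}$ at $\acute\sigma$, translated to
$1$, is spanned by the classes of the $E_{jk}$ with $j>k$ and
$\sigma(j)<\sigma(k)$.
For $\sigma\ne\eta$ some $E_{i+1,i}$ is missing, so no positive vector is
tangent there.
By $B$-invariance this holds along the whole cell, and the flow is positive.

The set $H_1$ consists of the products
$\lambda_2(t_1)\lambda_3(t_2)\lambda_1(t_3)\lambda_2(t_4)$ with $t_3\ge0$ and
the other $t_j>0$.
Its entries $l_{21}=t_3$, $l_{43}=t_2$, $l_{42}=t_2t_4$ and $l_{32}=t_1+t_4$
determine $t$ smoothly.
On $H_1$ the function $l_{41}$ vanishes, while its derivative along the flow
is $l_{42}>0$.

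The set $H_2$ consists of the products
$\lambda_3(t_1)\lambda_2(t_2)\lambda_1(t_3)$ with $t_2\ge0$ and $t_1,t_3>0$.
Here $t=(l_{43},l_{32},l_{21})$.
On $H_2$ the function $l_{31}-l_{32}l_{21}$ vanishes, while its derivative
along the flow is $-l_{21}<0$.
\end{proof}

\begin{lemma}
\label{lemma:glue}
Suppose that $X\subset V$ has a tube of rank $d$.
\begin{enumerate}
\item
We have $T_k(V,V\sm X)\cong T_{k-d}(X,\partial X)$.
\item
If $\partial X=\varnothing$ then, up to weak equivalence, $\cF(V)$ is obtained
from $\cF(V\sm X)$ by attaching $\cF(X)\times\DD^d$ along
$\cF(X)\times\Ss^{d-1}$.
The same holds for $\cA$, compatibly with the inclusion $\cF\subset\cA$.
\item
If $\cF(\partial X)\subset\cF(X)$ is a weak equivalence, so is
$\cF(V\sm X)\subset\cF(V)$.
The same holds for $\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F1) there is a continuous function $\epsilon>0$ on the metric space
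$\cA(X^+)$ with the following property: the endpoint of $\Gamma$ can be moved,
keeping $\kappa$, by any vector of $\RR^d$ of norm less than
$\epsilon(\Gamma)$.
This embeds $\cA(X^+)\times\RR^d$ as an open subset of $\cA(V)$.
The same argument along the outer collar embeds
$\cA(X)^+=\cA(X)\cup(\cA(\partial X)\times[0,1))$ as an open subset of
$\cA(X^+)$.
Since $\kappa$ is unchanged, both embeddings restrict to $\cF$.

So $\cF(V)$ is the union of the open sets $\cF(V\sm X)$ and
$\cF(X)^+\times\RR^d$.
The second set and their intersection form the product of pairs
\[ \bigl(\cF(X)^+,\ \cF(\partial X)\times(0,1)\bigr)\times
\bigl(\RR^d,\ \RR^d\sm\{0\}\bigr), \]
and likewise for $\cA$.
Item~1 follows by excision and the K\"unneth formula.
Items~2 and~3 follow because a union of two open sets is their homotopy
pushout.
\end{proof}

\section{$bacb$ and $cba$}
\label{section:cancel}

Of the $23$ cells of $qD$, the $16$ with $\sigma\notin S_{\PA}$ are flexible.
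We now cancel four more, those which make up $qH_1$ and $qH_2$.

Let $K_2\subset K$ be the copy of $\Spin_3$ which fixes $e_4$; it contains
$P_2$.
Let $\nu\in\{c,bc,abc\}$.
Then $\nu$ is increasing on $\{1,2,3\}$, so the off-diagonal entries of
$\Up_{\nu^{-1}}$ lie in the last column.
The group of all unitriangular matrices of this shape is normalized by $K_2$,
so it fixes each point of $K_2$.
Factoring $L\in\Pos_\nu$ by Fact~\ref{fact:bruhat}, we get a continuous map
$g:\Pos_\nu\to B$ with
\begin{equation}
\label{eq:coset}
L\cdot x=g(L)\cdot(\acute\nu x)\qquad\text{for all } x\in K_2.
\end{equation}

\begin{lemma}
\label{lemma:half}
For $H=H_1$ or $H_2$, the inclusion $\cF(q\,\partial H)\subset\cF(qH)$ is a
weak equivalence.
\end{lemma}

\begin{proof}
We have $H=\Pos_{\nu a_ja_i}\cup\Pos_{\nu a_i}$, where $(\nu,j,i)$ is
$(bc,1,2)$ or $(c,2,1)$.
Fix $L\in\Pos_\nu$ and consider the arc
\[ qL\lambda_j(\tan\theta)\lambda_i(1),\qquad 0\le\theta\le\pi/4. \]
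It starts on $q\,\partial H$ and then runs in the interior of $qH$.
By (F1) and (F2), it suffices to show that the inclusion of its initial point
in the arc induces a weak equivalence on $\cF$.

Put $u=I+E_{i,i+1}$.
Then $\lambda_i(1)\cdot1=u\cdot\acute a_i$, and $u$ commutes with
$\lambda_j(t)$.
The element $\alpha_j(-\theta)\lambda_j(\tan\theta)$ of $B$ is supported in
rows and columns $j,j+1$, so it fixes the point $\acute a_i$. Hence
\[ \lambda_j(\tan\theta)\lambda_i(1)\cdot1=u\cdot(\alpha_j(\theta)\acute a_i). \]
By \eqref{eq:coset}, our arc is the image under
$g(L)\,\acute\nu u\acute\nu^{-1}\in B$ of
\[ A=\{z_\theta;\ 0\le\theta\le\pi/4\},\qquad
z_\theta=q\acute\nu\,\alpha_j(\theta)\acute a_i. \]
We may therefore work with $A$.

We have $\acute a_iE_{j,j+1}\grave a_i=\pm E_{13}$.
Conjugating further by $\alpha_j(\theta)$ gives a combination of $E_{12}$,
$E_{13}$ and $E_{23}$, and conjugation by $\acute\nu$ keeps these upper
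triangular.
So item~2 of Lemma~\ref{lemma:back} applies, with index $j$, both to $A$ and
to $\{z_0\}$.
It replaces $\cF(z_0)\subset\cF(A)$ by
$\cF(z_0\grave a_j)\subset\cF(A\grave a_j)$.

Conjugation by $\acute a_i\grave a_j$ takes $\fa_i$ to $-\fa_j$, so
$z_\theta\grave a_j=z_0\grave a_j\,\alpha_i(-\theta)$.
Item~1 of Lemma~\ref{lemma:back} finishes the proof.
\end{proof}

\begin{prop}
\label{prop:discard}
Let $V'\subset V$ be unions of cells which are open in $qD$.
Suppose that $V\sm V'$ is a union of pieces, each of which is $qH_1$, $qH_2$,
or a cell $q\Pos_\sigma$ with $\sigma\notin S_{\PA}$.
Then the square
\[ \begin{array}{ccc}
\cF(V')&\longrightarrow&\cF(V)\\
\downarrow&&\downarrow\\
\cA(V')&\longrightarrow&\cA(V)
\end{array} \]
is a homotopy pushout.
In particular $T_*(V,V')=0$, and $V$ is flexible if $V'=\varnothing$.
\end{prop}

\begin{proof}
Add the pieces in order of decreasing dimension, counting $H_1$ as having
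dimension $7/2$ and $H_2$ as having dimension $5/2$.
Every intermediate set is then open, so we may assume there is only one piece.
If it is a cell, it is flexible, and item~2 of Lemma~\ref{lemma:glue} applies.
If it is $qH_1$ or $qH_2$, both horizontal arrows are weak equivalences, by
Lemma~\ref{lemma:half}, (F3) and item~3 of Lemma~\ref{lemma:glue}.
\end{proof}

Only three cells remain: $\Pos_{abc}$ and $\Pos_{aba}$, of codimension $2$ in
$D$, and the vertex $\Pos_e$, of codimension $5$.

\section{Two exact sequences}
\label{section:sequences}

Let $D'\subset D$ be the union of the five cells with $\sigma(4)=1$.
These are the cells with $abc\le\sigma<\eta$, so $D'$ is open in $D$.
As a set of matrices, $D'=\Pos_{abc}D_2$.
Define
\[ M_k(q)=T_k(\{q\acute\eta\})\cong T_k(qP),\qquad R_k(q)=T_k(qP,qD'). \]
We compute $R$ first and then $M$.

\begin{lemma}
\label{lemma:shift}
We have $T_k(qP_2,qD_2)\cong R_k(\zeta q)$.
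\end{lemma}

\begin{proof}
Let $X$ stand for either $P_2$ or $D_2$.
We move the pair over $qX$ in three steps, each by a map which is the same for
both choices of $X$.

First apply item~2 of Lemma~\ref{lemma:back} with $i=3,2,1$ in turn.
The matrices to be tested have the form $\pm xE_{m4}x^{-1}$, with $x\in K_2$
and $m\le3$, and they are strictly upper triangular.
We reach the pair over $qX\grave c\grave b\grave a$.
The element $\acute a\acute b\acute c=(\grave c\grave b\grave a)^{-1}$ sends
$e_m$ to $e_{m+1}$ for $m\le3$.
So it conjugates $X$ to its copy $\widetilde X$ in the lower right block.
By \eqref{eq:identities},
\[ qX\grave c\grave b\grave a=q\,\grave c\grave b\grave a\,\widetilde X
=\zeta q\,\acute c\acute b\acute a\,\widetilde X. \]

Next conjugate by $\acute\eta$.
On $K$ this agrees with the automorphism
$h\mapsto\acute\eta\,(h^\top)^{-1}\grave\eta$ of $G$, which preserves $B$ and
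exchanges the indices $1$ and $3$ in both $\alpha_j$ and $\lambda_j$.
It therefore preserves $O$ and nonnegative paths, and it takes $\widetilde X$
to $X$.
We reach the pair over $\zeta q\,\acute a\acute b\acute c\,X$.

Finally, multiplication $\Pos_{abc}\times X\to\Pos_{abc}X$ is a homeomorphism.
Indeed, for $x\in\Lo_3$ the last row of the inverse of
$\lambda_1(t_1)\lambda_2(t_2)\lambda_3(t_3)\,x$ is
$(-t_1t_2t_3,\,t_2t_3,\,-t_3,\,1)$.
By \eqref{eq:coset}, the pair over $\zeta q\Pos_{abc}X$ is the product of
$\Pos_{abc}$ with the pair just reached. Hence
\[ T_k(qP_2,qD_2)\cong T_k(\zeta q\Pos_{abc}P_2,\ \zeta qD'). \]
The manifolds with boundary $\Pos_{abc}P_2\subset P$ have the same interior
$\Pos_\eta$.
By (F1) the right hand side is $R_k(\zeta q)$.
\end{proof}

\begin{prop}
\label{prop:homology}
The group $M_k(q)$ is free abelian.
Its rank is the number of pairs $(\mu_0,\mu_1)\in\NN^2$, where
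$\NN=\{0,1,2,\ldots\}$, such that
\[ 2\mu_0+2\mu_1=k,\qquad(-1)^{\mu_0}\zeta^{\mu_1}=q. \]
\end{prop}

\begin{proof}
The only parity alternating cell of $D'$ is $\Pos_{abc}$, and it is closed in
$D'$.
Proposition~\ref{prop:discard}, Lemma~\ref{lemma:glue} and
Corollary~\ref{coro:cells} give
\[ T_k(qD')\cong T_{k-2}(q\Pos_{abc})\cong M_{k-2}(-q), \]
since here $\rho=aba$ and $\acute\rho^{-1}\grave\rho=-1$.
The exact sequence of the pair $(qP,qD')$ becomes
\begin{equation}
\label{eq:first}
R_{k+1}(q)\to M_{k-2}(-q)\to M_k(q)\to R_k(q)\to M_{k-3}(-q).
\end{equation}
By (F3), $M_k=0$ for $k<0$. Hence also $R_k=0$ for $k<0$.

The open set $D\sm P_2$ is obtained from $D'$ by adding $H_1$, $H_2$ and cells
with $\sigma\notin S_{\PA}$.
Proposition~\ref{prop:discard} and Lemmas~\ref{lemma:glue}
and~\ref{lemma:shift} give
\[ T_k(qD,qD')\cong T_k(qD,q(D\sm P_2))\cong T_{k-2}(qP_2,qD_2)
\cong R_{k-2}(\zeta q). \]
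The exact sequence of the triple $(qP,qD,qD')$ becomes
\begin{equation}
\label{eq:second}
T_{k+1}(qP,qD)\to R_{k-2}(\zeta q)\to R_k(q)\to T_k(qP,qD)\to
R_{k-3}(\zeta q).
\end{equation}

By Proposition~\ref{prop:exit}, $R_0(1)=\ZZ$, $R_0(q)=0$ for $q\ne1$, and
$R_k(q)\cong R_{k-2}(\zeta q)$ for $k\ge1$.
So the nonzero groups $R_k(q)$ are exactly $R_{2\mu_1}(\zeta^{\mu_1})=\ZZ$,
for $\mu_1\in\NN$.
Now \eqref{eq:first} shows by induction that $M_k=0$ for odd $k$.
For even $k$ it then splits and gives
$M_k(q)\cong M_{k-2}(-q)\oplus R_k(q)$.
The formula follows by induction.
\end{proof}

\section{The spheres}
\label{section:spheres}

Let $V_0\subset qD$ be the union of $q\Pos_{bcb}$ and of the cells of
dimension $4$ or $5$. Put
\[ C=q\Pos_{abc}\sqcup q\Pos_{aba},\qquad V_1=V_0\cup C,\qquad
V_2=qD\sm\{q\}. \]
The sets $V_0\subset V_1\subset V_2$ are open in $qD$, and $C$ has a tube of
rank $2$ in $V_1$.
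Proposition~\ref{prop:discard} applies to $\varnothing\subset V_0$ and to
$V_1\subset V_2$.
In particular $V_0$ is flexible.

\begin{lemma}
\label{lemma:pi1}
The space $\cF(qD)$ is connected and simply connected.
\end{lemma}

\begin{proof}
We show that $\cF(V)\subset\cA(V)$ is an equivalence of fundamental groupoids
for $V=V_0,V_1,V_2,qD$ in turn.
This holds for $V_0$.

By Lemma~\ref{lemma:glue} and van Kampen's theorem, passing to $V_1$ kills the
normal circles of $C$, on both sides.
Over each cell of $C$ the space $\cF$ is nonempty and the space $\cA$ is
connected.
So the same conjugacy classes are killed on both sides.
The step to $V_2$ is a homotopy pushout, which preserves the property.
The last step adds a piece of codimension $5$ and changes neither groupoid.
Finally, $\cA(qD)$ is connected and simply connected by (F3).
\end{proof}

Call $T_k(X)$ \emph{spherical} if it is generated by the classes of maps from
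$(\DD^{k+1},\Ss^k)$ to the pair over $X$.
This property is invariant under equivalences of pairs.

\begin{lemma}
\label{lemma:spherical}
The groups $M_k(q)$ are spherical.
For $k\ge1$ so are the groups $T_k(qD)$, and $T_k(qD)\cong M_k(q)$.
\end{lemma}

\begin{proof}
The isomorphism is induced by $qD\subset qP$ and follows from
Proposition~\ref{prop:exit}.
We argue by induction on $k$, for all $q\in Z$ at once.
The group $M_0(q)$ is generated by paths, and the groups of odd degree vanish.
So let $k\ge2$ be even.

By Lemma~\ref{lemma:glue} and Corollary~\ref{coro:chop} we have
$T_k(qD,V_2)\cong M_{k-5}(-\zeta q)$, which is zero since $k-5$ is odd.
So $T_k(V_1)\cong T_k(V_2)\to T_k(qD)$ is onto, and it suffices to show that
$T_k(V_1)$ is spherical.
As $V_0$ is flexible,
\[ T_k(V_1)\cong T_k(V_1,V_0)\cong T_{k-2}(C). \]
The last group is spherical, by Corollary~\ref{coro:cells} and induction.

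Take $f:(\DD^{k-1},\Ss^{k-2})\to(\cA(C),\cF(C))$.
The corresponding class in $T_k(V_1,V_0)$ is represented by
\[ f\times\mathrm{id}:\ \DD^{k-1}\times\DD^2\to
\cA(C)\times\RR^2\subset\cA(V_1). \]
This map takes $\Ss^{k-2}\times\DD^2$ into $\cF(V_1)$.
It takes $\DD^{k-1}\times\Ss^1$ into $\cA(V_0)$, and the boundary of this
solid torus into $\cF(V_0)$.
Since $V_0$ is flexible, the solid torus can be deformed into $\cF(V_0)$
within $\cA(V_0)$, with its boundary fixed.
Extending the deformation, we obtain a map
$(\DD^{k+1},\Ss^k)\to(\cA(V_1),\cF(V_1))$ with the same class in
$T_k(V_1,V_0)$.
\end{proof}

\section{Proof of Theorems~\ref{theo:main} and~\ref{theo:spin}}
\label{section:proof}

\begin{proof}[Proof of Theorem~\ref{theo:spin}]
By Fact~\ref{fact:hilbert}, and since $\Omega K$ has the homotopy type of a CW
complex, it suffices to find weak equivalences.
For noncentral endpoints, combine Lemma~\ref{lemma:compare} with
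Proposition~\ref{prop:flexible} and (F3).

Let $z\in Z$ and $q=-\zeta z$.
Lemma~\ref{lemma:compare} and Corollary~\ref{coro:chop} give weak equivalences
\[ \cL_3(1;z)\simeq\cF(z)\simeq\cF(q\acute\eta)\simeq\cF(qP). \]
By Proposition~\ref{prop:exit}, the last space is weakly equivalent to
$\cF(qD)$, together with an isolated point if $q=1$.

Choose a flexible point $z_0\in qD$.
The composite $\cF(z_0)\to\cF(qD)\to\cA(qD)$ is a weak equivalence, and
$\cF(z_0)$ is weakly equivalent to $\Omega K$.
So the homology sequence of the pair over $qD$ splits:
\[ H_k(\cF(qD))\cong H_k(\Omega K)\oplus T_k(qD). \]
By Lemmas~\ref{lemma:pi1} and~\ref{lemma:spherical} and
Proposition~\ref{prop:homology}, the second summands have bases represented by
spheres in $\cF(qD)$.
There is one sphere $\Ss^{2\mu_0+2\mu_1}$ for each $(\mu_0,\mu_1)\ne(0,0)$
with $(-1)^{\mu_0}\zeta^{\mu_1}=q$.
We obtain a map
\[ \Omega K\vee\bigvee\Ss^{2\mu_0+2\mu_1}\longrightarrow\cF(qD) \]
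between simply connected spaces which is an isomorphism in homology.
By Whitehead's theorem it is a weak equivalence.
The isolated point for $q=1$ supplies the sphere $\Ss^0$ of the index $(0,0)$.

It remains to count. The value of $z$ prescribes the parities of $\mu_0$ and
$\mu_1$:
\[ \begin{array}{c|cccc}
z&-\zeta&\zeta&-1&1\\ \hline
q&1&-1&\zeta&-\zeta\\
(\mu_0,\mu_1)\bmod2&(0,0)&(1,0)&(0,1)&(1,1)\\
\text{least dimension }k&0&2&2&4
\end{array} \]
In each column exactly $j+1$ pairs satisfy $2\mu_0+2\mu_1=k+4j$.
So the wedge is $W_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Lifting Frenet frames gives
\[ \cL_3(I;I)=\cL_3(1;1)\sqcup\cL_3(1;-1),\qquad
\cL_3(I;-I)=\cL_3(1;\zeta)\sqcup\cL_3(1;-\zeta), \]
and Theorem~\ref{theo:spin} yields their homotopy types.
Rotating a periodic curve so that its initial frame becomes $I$ gives a
homeomorphism
\[ \cL_3(\per)\cong
\bigl(\cL_3^{\per}(1)\sqcup\cL_3^{\per}(-1)\bigr)\times\SO_4. \]
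By Lemma~\ref{lemma:compare}, the first factor is a Hilbert manifold weakly
equivalent to the Hilbert manifold $\cL_3(I;I)$.
By Fact~\ref{fact:hilbert} the two are homeomorphic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS}
E.~Alves, V.~Goulart and N.~C.~Saldanha.
Homotopy type of spaces of locally convex curves in the sphere $\Ss^3$.
arXiv:2205.10928.

\bibitem{AS}
E.~Alves and N.~C.~Saldanha.
Results on the homotopy type of the spaces of locally convex curves on $\Ss^3$.
\emph{Ann. Inst. Fourier} 69 (2019), 1147--1185.

\bibitem{BFZ}
A.~Berenstein, S.~Fomin and A.~Zelevinsky.
Parametrizations of canonical bases and totally positive matrices.
\emph{Adv. Math.} 122 (1996), 49--149.

\bibitem{BK}
D.~Burghelea and N.~H.~Kuiper.
Hilbert manifolds.
\emph{Ann. of Math.} 90 (1969), 379--417.

\bibitem{GS0}
V.~Goulart and N.~C.~Saldanha.
Locally convex curves and the Bruhat stratification of the spin group.
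\emph{Israel J. Math.} 242 (2021), 565--604; arXiv:1904.04799.

\bibitem{GS1}
V.~Goulart and N.~C.~Saldanha.
Stratification of spaces of locally convex curves by itineraries.
arXiv:1907.01659.

\bibitem{GScw}
V.~Goulart and N.~C.~Saldanha.
A CW complex homotopy equivalent to spaces of locally convex curves.
arXiv:2112.14539.

\bibitem{Henderson}
D.~W.~Henderson.
Infinite-dimensional manifolds are open subsets of Hilbert space.
\emph{Topology} 9 (1970), 25--33.

\bibitem{Little}
J.~A.~Little.
Nondegenerate homotopies of curves on the unit $2$-sphere.
\emph{J. Differential Geom.} 4 (1970), 339--348.

\bibitem{Lusztig}
G.~Lusztig.
Total positivity in reductive groups.
In \emph{Lie theory and geometry}, Progr. Math. 123, Birkh\"auser, 1994,
531--568.

\bibitem{Palais}
R.~S.~Palais.
Homotopy theory of infinite dimensional manifolds.
\emph{Topology} 5 (1966), 1--16.

\bibitem{Saldanha}
N.~C.~Saldanha.
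The homotopy type of spaces of locally convex curves in the sphere.
\emph{Geom. Topol.} 19 (2015), 1155--1203.

\bibitem{SS}
N.~C.~Saldanha and B.~Shapiro.
Spaces of locally convex curves in $\Ss^n$ and combinatorics of the group
$B^+_{n+1}$.
\emph{J. Singul.} 4 (2012), 1--22; arXiv:math/0703803.

\end{thebibliography}

\end{document}
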